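\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Rainbow matchings in hypergraphs of unequal sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu, Wang, and Yu proved that, for large $n>2kt$, families
$F_1,\ldots,F_t\subseteq\binom{[n]}{k}$ with
$|F_i|>\binom nk-\binom{n-t+1}{k}$ have a rainbow matching. Ling recently
proved the underlying conjecture of Aharoni and Howard for all but finitely
many $(n,k,t)$. We show that the common lower bound can be relaxed to a
condition on a harmonic mean: it suffices that
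$|F_i|>\binom nk-\binom{n-t_i+1}{k}$, where $1/t_1+\cdots+1/t_t\le1$.
This holds for all $n\ge 2kt$, with no largeness assumption, and for
$n\ge(1+o(1))(k+1)t$ as $t\to\infty$, uniformly in $k$. We derive it from a
stronger sharp inequality, for which the second range is asymptotically best
possible for every $k$. In the same ranges we solve a problem of Frankl and
Wang on the sum of the sizes.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$. A \emph{$k$-graph} $H$ consists of a finite
vertex set and a collection of $k$-subsets of it, called \emph{edges}; the
number of edges is $e(H)$. A \emph{matching} is a set of pairwise disjoint
edges. Let $H_k(r,n)$ be the $k$-graph on $[n]$ formed by all $k$-sets that
meet $[r]$.

Erd\H{o}s \cite{Er} conjectured that, for $n\ge kt$, the largest number of
edges in a $k$-graph on $[n]$ without a matching of size $t$ is attained by
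$H_k(t-1,n)$ or by a clique on $kt-1$ vertices. Frankl \cite{Fr13} verified
this for $n\ge(2t-1)k-t+1$. In 2026 it was proved for fixed $k$ and large $t$
by Chi, Sun, and Wang \cite{CSW}, and for all $n$ above an absolute constant by
Iarovikova et al.\ \cite{IKK}.

A \emph{rainbow matching} for hypergraphs $F_1,\ldots,F_t$ is a choice of
pairwise disjoint edges $E_1\in F_1,\ldots,E_t\in F_t$. The rainbow form of the
problem is due to Aharoni and Howard \cite{AH} and to Huang, Loh, and Sudakov
\cite{HLS}.

\begin{conjecture}\label{conj}
Let $n\ge kt$ and let $F_1,\ldots,F_t$ be $k$-graphs on $[n]$. There is a
rainbow matching whenever
\[
\min_i e(F_i)>\max\left\{\binom nk-\binom{n-t+1}{k},\binom{kt-1}{k}\right\}.
\]
\end{conjecture}

The range $n>3k^2t$ was settled in \cite{HLS}. Nearly linear and linear ranges
were obtained in \cite{FK,KLLM,Ku}, and Lu, Wang, and Yu \cite{LWY} proved the
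following.

\begin{theorem}[Lu, Wang, and Yu]\label{LWY}
Conjecture~\ref{conj} holds if $n>2kt$ and $n$ is sufficiently large in terms
of $k$.
\end{theorem}

Very recently, Chi, Lu, Sun, and Wang \cite{CLSW} settled the case of fixed $k$
and large $t$, and Ling \cite{Ling} proved Conjecture~\ref{conj}, with
stability, whenever $k+t$ exceeds an absolute constant.

These results on Conjecture~\ref{conj} require \emph{every} $F_i$ to exceed the
Erd\H{o}s bound. We prove that large hypergraphs can compensate for much
smaller ones, at a sharp rate. (For unequal sizes in the $k$-partite setting,
see \cite{AH,KK}.) For real $z$ and an integer $k\ge1$, let
$\binom zk=z(z-1)\cdots(z-k+1)/k!$ if $z\ge k-1$, and $\binom zk=0$ otherwise.
Given a $k$-graph $F$ on $n\ge2k-1$ vertices, define $x=x(F)\in[1,n-k+2]$ and
the \emph{weight} $w(F)$ by
\[
e(F)=\binom nk-\binom{n-x+1}{k},\qquad
w(F)=\frac{\binom{n-x+1}{k}}{\max_{0<\rho\le x}\rho\binom{n-\rho+1}{k}}.
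\]
Thus $w(F)\le 1/x$, and we will see that equality holds for
$x\le(n-k+2)/(k+1)$. The empty $k$-graph has weight $1$ and the complete one has
weight $0$.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $t_0=t_0(\varepsilon)$ with the following
property. Let $n,k,t$ be positive integers such that
\begin{itemize}
\item[$(a)$] $n\ge 2kt$, or
\item[$(b)$] $n\ge(1+\varepsilon)(k+1)t$ and $t\ge t_0$.
\end{itemize}
If $F_1,\ldots,F_t$ are $k$-graphs on $[n]$ with
\[
w(F_1)+\cdots+w(F_t)<1,
\]
then they have a rainbow matching.
\end{theorem}

Since $w(F)\le1/x(F)$, we immediately obtain the following.

\begin{corollary}\label{harm}
Assume $(a)$ or $(b)$, and let $t_1,\ldots,t_t$ be positive reals with
$\sum_i1/t_i\le1$. If $F_1,\ldots,F_t$ are $k$-graphs on $[n]$ with
$e(F_i)>\binom nk-\binom{n-t_i+1}{k}$ for all $i$, then they have a rainbow
matching.
\end{corollary}

The choice $t_1=\cdots=t_t=t$ gives Theorem~\ref{LWY} without the assumption
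that $n$ is large. The choice $t_1=2$ and $t_2=\cdots=t_t=2t-2$ allows one
hypergraph to be barely larger than a single star.

Theorem~\ref{main} is tight for every $r\in[t]$: take $r$ copies of
$H_k(r-1,n)$ and $t-r$ complete $k$-graphs. They have total weight $1$ and no
rainbow matching. The range in $(b)$ is asymptotically best possible for every
$k$. Indeed, if $kt\le n<(k+1)t-1$ then $w(H_k(t-1,n))<1/t$ by (\ref{rho})
below, so the theorem fails for $t$ copies of $H_k(t-1,n)$. We do not determine
the exact range of validity, and we do not settle the finitely many cases of
Conjecture~\ref{conj} with $n<2kt$ left by \cite{Ling}.

Frankl and Wang \cite{FW} asked for the largest total size of $m$ hypergraphs,
no $t$ of which have a rainbow matching, and found it for $n\ge4k^2(t-1)$.
Theorem~\ref{main} gives the answer in a linear range.

\begin{corollary}\label{sum}
Assume $(a)$ or $(b)$, and let $m\ge t$. If no $t$ of the $k$-graphs
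$F_1,\ldots,F_m$ on $[n]$ have a rainbow matching, then
\[
\sum_{i=1}^m e(F_i)\le\max\left\{(t-1)\binom nk,\
m\binom nk-m\binom{n-t+1}{k}\right\},
\]
and this bound is attained.
\end{corollary}

In Section 2 we estimate how weights change when a vertex is assigned to one of
the hypergraphs. In Section 3 we assign vertices greedily and obtain part
$(a)$; this argument is elementary and self-contained. The remaining sections
prove part $(b)$. Section 4 treats the case in which almost every $F_i$ is
nearly complete or close to a common $H_k(r,n)$. Section 5 shows that a small
fractional cover forces this structure. In Section 6 we show by random rounding
that a counterexample would yield such a cover.

\section{Notation and reduction}

Let $H$ be an $l$-graph on $n$ vertices, where $l\ge1$ and $n\ge2l-1$. Put
$\bar e(H)=\binom nl-e(H)$ and $q(H)=\bar e(H)/\binom nl$. The function
$f(\rho)=\rho\binom{n-\rho+1}{l}$ is strictly log-concave on $(0,n-l+2)$, and
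its maximum point $\rho^*$ satisfies
$1/\rho^*=\sum_{j=0}^{l-1}1/(n-\rho^*+1-j)$. Comparing each term with the first
and the last, we get
\begin{equation}\label{rho}
1\le\frac{n-l+2}{l+1}\le\rho^*\le\frac{n+1}{l+1}.
\end{equation}
With $x=x(H)$ we have $w(H)=\bar e(H)/f(\min\{x,\rho^*\})$. So $w(H)=1/x$ if
$x\le\rho^*$, and $w(H)<1/x$ otherwise. Both $w(H)$ and $w(H)/\bar e(H)$ are
nondecreasing functions of $\bar e(H)$. Considering $\rho\ge x$ and $\rho<x$
separately, we see that
\begin{equation}\label{W}
\bar e(H)\ge\min\{1,\rho\,w(H)\}\binom{n-\rho+1}{l}\qquad\text{for all }\rho>0.
\end{equation}
We also have
\begin{equation}\label{dens}
w(H)=\frac{q(H)}{\max_{1\le\rho\le x}\rho\,d_l(\rho)},\qquad\text{where }\
d_l(\rho)=\frac{\binom{n-\rho+1}{l}}{\binom nl}
=\prod_{j=0}^{l-1}\Big(1-\frac{\rho-1}{n-j}\Big)_+
\end{equation}
and $z_+=\max\{z,0\}$. A $0$-graph has weight $0$ if $\emptyset$ is an edge, and
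weight $1$ otherwise. With $\binom z0=1$, inequality (\ref{W}) holds for $l=0$
as well.

For a vertex $v$, let $H-v$ be obtained by deleting $v$ and all edges through
it. The \emph{link} $H(v)$ is the $(l-1)$-graph on the same $n-1$ vertices with
edges $E\setminus\{v\}$, where $v\in E\in H$. To \emph{assign $v$ to $F_i$}
means to replace $F_i$ by $F_i(v)$ and every other $F_j$ by $F_j-v$.

\medskip
\textbf{Observation 1:} If there is a rainbow matching after an assignment,
then there was one before it.

\medskip
\textbf{Observation 2:} If $n\ge2l$, $e(H)>0$, and $v$ has maximum degree in
$H$, then $q(H(v))\le q(H)\le q(H-v)$ and $w(H(v))\le w(H-v)$.

\medskip
The inequalities for $q$ follow by averaging. If $l=1$ then $w(H(v))=0$. If
$l\ge2$ then $d_{l-1}\ge d_l$, so $x(H(v))\ge x(H-v)$, and (\ref{dens}) gives
the last inequality.

The next lemma is our main tool. Part $(i)$ was suggested by the recursion for
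threshold budgets in poorman bidding games \cite{LLPSU}. A related additive
inequality for non-uniform families appears in \cite{Fr19}.

\begin{lemma}\label{step}
Let $H$ be an $l$-graph on $n\ge2l\ge2$ vertices and let $v$ be a vertex. Put
$P=w(H)$, $A=w(H(v))$, $B=w(H-v)$, and $\pi=(l+1)/(n-l+2)$. For every
$y\ge(B-A)_+$,
\begin{itemize}
\item[$(i)$] $B-P\le y\max\{P,\pi\}$;
\item[$(ii)$] $B-P\le P\max\{y,(l+1)/(n-2l+1)\}$;
\item[$(iii)$] $B-P\le y(\pi+y)$;
\item[$(iv)$] if $k\ge l$ is an integer, $n\ge3k$, and $y\le(k+1)/(n-2k+1)$,
then $B-P\le y(k+l)/(n-k+2)$.
\end{itemize}
\end{lemma}

\pf We may take $y=(B-A)_+$. Write $g_0=\bar e(H-v)$ and $g_1=\bar e(H(v))$, so
that $\bar e(H)=g_0+g_1$. If $0<\rho\le\rho^*$ then $n-\rho\ge l-1$ by
(\ref{rho}). Hence Pascal's identity and convexity give, for $0\le\beta\le1$,
\begin{equation}\label{pascal}
\binom{n-\rho}{l}+(1-\beta)\binom{n-\rho}{l-1}\ge\binom{n-\rho-\beta+1}{l}.
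\end{equation}

Let $r=\min\{x(H),\rho^*\}$. Then $\bar e(H)=rP\binom{n-r+1}{l}$, $rP\le1$, and
$1/r\le\max\{P,\pi\}$. Suppose $B-P>y/r$, and put $\beta=y/B$. We can choose
$\rho$ with $rP/B<\rho<r-\beta$. Since $A\ge(1-\beta)B$, (\ref{W}) and
(\ref{pascal}) yield
\[
g_0+g_1\ge\min\{1,\rho B\}\binom{n-\rho-\beta+1}{l}>rP\binom{n-r+1}{l},
\]
a contradiction. This proves $(i)$.

If $P\ge\pi$ then $(ii)$ follows from $(i)$. Otherwise, $(i)$ with $B$ in place
of $y$ gives $B-P\le\pi B$. So $B-P\le P\pi/(1-\pi)$, which gives $(ii)$.

For $(iii)$ and $(iv)$ we may assume, by $(i)$, that $B>P>\pi$ and $y=B-A>0$.
Then $x(H)=1/P$. Now put
\[
\rho=\frac1B,\qquad\beta=\frac1P-\frac1B,\qquad\kappa=\frac{l-1}{n-l+2-\rho}.
\]
By $(i)$, $\beta\le y/B\le1$. As $g_0\ge\binom{n-\rho}{l}$, (\ref{pascal}) gives
$g_1\le(1-\beta)\binom{n-\rho}{l-1}$. The convex function
$z\mapsto\binom{z}{l-1}$ has logarithmic derivative at most $\kappa$ at
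$n-\rho$. So, for positive $Z\in[A,B]$, (\ref{W}) gives
\[
g_1\ge\frac AZ\binom{n-1/Z}{l-1}\ge
\frac AZ\Big(1-\kappa\Big(\frac1Z-\frac1B\Big)\Big)\binom{n-\rho}{l-1}.
\]
Comparing the two bounds on $g_1$, we obtain
\begin{equation}\label{Z}
\frac{B-P}{P}=\beta B\le y-\frac{A(B-Z)(Z-\kappa)}{Z^2}.
\end{equation}

In $(iii)$ we may assume $P>\pi+y$, so $A>\pi$. Also $\kappa<\pi$, since
$\rho<1/\pi$. Taking $Z=A$ in (\ref{Z}) gives
$B-P\le y\kappa P/A\le y\pi(A+y)/A\le y(\pi+y)$.

For $(iv)$, let $D=n-2k+1$ and $\omega=(k+l)/(n-k+2)$. Then $\pi\le\omega<1$
and
\begin{equation}\label{omega}
D\omega=l-1+(k+1)(1-\omega).
\end{equation}
Suppose $B-P>\omega y$, and put $z=(1-\omega)y$. Using $(i)$ we get
$\omega<P<A+z$. By (\ref{omega}), $Dz\le D\omega-(l-1)$, so $DA>l-1$. Let
$\eta=(z+\kappa-\omega)_+$. We claim that
\begin{equation}\label{eta}
\eta\le y\qquad\text{and}\qquad(1-\eta/y)(A+z)\ge(A+\eta)^2/A.
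\end{equation}
Granting this, take $Z=A+\eta$ in (\ref{Z}). As $Z-\kappa\ge A+z-\omega>0$, we
get $(B-P)/P\le y\omega/(A+z)<y\omega/P$, a contradiction.

It remains to prove (\ref{eta}), which is clear if $\eta=0$. Let $\eta>0$ and
$\delta=D\kappa-(l-1)$. Then $\delta\ge D\eta>0$, which forces $l\ge2$ and
$\rho>2k-l+1\ge k+1$. Hence $\omega<B<1/(k+1)$, and $DB>D\omega>k+l-1$ by
(\ref{omega}). From $\kappa\le(l-1)/(D-\rho)$ we get $\delta\le(l-1)/(DB-1)$.
Therefore
\[
\delta\le\tfrac12,\qquad\delta DB\le k-\tfrac12,\qquad
D(z-\eta)=D(\omega-\kappa)>k-\tfrac12.
\]
In particular $\eta<y$. Moreover
$\eta/y=1-\omega-(\omega-\kappa)/y\le\delta/(k+1)$, by $Dy\le k+1$ and
(\ref{omega}). Since $A+z\le B$ and $k\ge2$,
\[
(1-\eta/y)(A+z)\ge A+z-\frac{\delta B}{k+1}
\ge A+\eta+\frac{(k-\frac12)k}{(k+1)D}\ge A+\eta+\frac1D.
\]
On the other hand, $D\eta\le1/2$ and $DA>1$ give
$(A+\eta)^2/A\le A+\eta+3/(4D)$. \qed

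\section{Greedy assignment}

Theorem~\ref{main}$(a)$ is the case $k_1=\cdots=k_t=k$ of part $(1)$ of the
following result. Part $(2)$ is needed in the next section.

\begin{theorem}\label{greedy}
Let $k\ge1$. For $i\in[t]$, let $0\le k_i\le k$, let $F_i$ be a $k_i$-graph on
$[n]$, and let $K_i\ge1$ be real. Suppose that $\sum_iK_iw(F_i)<1$ and that
\begin{itemize}
\item[$(1)$] all $K_i=1$ and $n\ge kt+\sum_ik_i$, or
\item[$(2)$] $n\ge\sum_i(k_i+1)+(k+1)\sum_i1/K_i+2k$.
\end{itemize}
Then $F_1,\ldots,F_t$ have a rainbow matching.
\end{theorem}

\pf We use induction on $t+\sum_ik_i$. Each $F_i$ has an edge, as its weight is
less than $1$. So $0$-graphs can be discarded, and we may assume that $t\ge2$,
all $k_i\ge1$, and $k=\max_ik_i$. Then $n\ge3k$.

Let $v$ have maximum degree in $F_1$. Put $P_i=w(F_i)$, $A_i=w(F_i(v))$,
$B_i=w(F_i-v)$, and
\[
y=\max_iK_i(B_i-A_i),\qquad Y=\frac{k+1}{n-2k+1}.
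\]
By Observation 2, $y\ge0$. Assign $v$ to a hypergraph attaining this maximum.
This preserves conditions $(1)$ and $(2)$, and the new value of
$\sum_iK_iw(F_i)$ is $\sum_iK_iB_i-y$. By Observation 1 and induction, it is
enough to prove
\begin{equation}\label{goal}
\sum_iK_i(B_i-P_i)\le y.
\end{equation}
If $y\ge Y$ then $B_i-P_i\le yP_i$ for all $i$ by Lemma~\ref{step}$(ii)$, and
(\ref{goal}) follows. Note that this case uses neither $(1)$ nor $(2)$. So let
$y<Y$.

\smallskip
\textbf{Case 1.} Condition $(1)$ holds.

We may assume $B_j-P_j>yP_j$ for some $j$. Then
$B_j-P_j\le y(k_j+1)/(n-k+2)$ by Lemma~\ref{step}$(i)$. Applying
Lemma~\ref{step}$(iv)$ to the other hypergraphs, we get
\[
\sum_i(B_i-P_i)\le y\,\frac{k_j+1+\sum_{i\ne j}(k+k_i)}{n-k+2}\le y.
\]

\textbf{Case 2.} Condition $(2)$ holds.

Apply Lemma~\ref{step}$(iii)$ to $F_i$ with $y/K_i$ in place of $y$. This gives
\[
\sum_iK_i(B_i-P_i)\le y\sum_i\Big(\frac{k_i+1}{n-k_i+2}+\frac Y{K_i}\Big)\le y,
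\]
as required. \qed

\section{The extremal case}

A hypergraph on $[n]$ is \emph{shifted} if replacing a vertex of an edge by a
smaller vertex outside that edge always yields an edge. In a shifted hypergraph
the first vertex has maximum degree, and its link and its deletion are shifted.

We need a limiting form of the weight. Let $c_k=(k/(k+1))^k\in(1/e,1/2]$ and
\[
\lambda_k(q)=(k+1)(1-q^{1/k}),\qquad
\varphi_k(q)=\begin{cases}q_+/c_k,&q\le c_k,\\
1/\lambda_k(q),&c_k\le q\le1,\end{cases}
\]
with $\varphi_k(1)=\infty$. The function $q\lambda_k(q)$ is concave on $[0,1]$,
with maximum $c_k$ at $q=c_k$. Hence $\varphi_k\le1/\lambda_k$ there, and
$\varphi_k(q)/q$ is nondecreasing and at least $2$. In particular $\varphi_k$
has slope at least $2$ on $(0,1)$. Also $\lambda_k(q)\ge1-q$, and
$|\lambda_k'|\le6$ on $[1/3,1]$.

\begin{lemma}\label{est}
Let $H$ be an $l$-graph on $[n]$ with $n\ge2l\ge2$. Put $q=q(H)$ and $w=w(H)$.
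\begin{itemize}
\item[$(i)$] We have $w\ge ql/n$, and $w\le4ql/n$ if $q\le1/2$.
\item[$(ii)$] We have $nw/(l+1)\ge\varphi_l(q-l/n)$.
\item[$(iii)$] If $H$ is shifted and $H'$ is its restriction to $[n']$, where
$2l\le n'\le n$, then $w(H')\le w$ and $q(H')\le q^{n/n'}$.
\end{itemize}
\end{lemma}

\pf Write $x=x(H)$. The denominator in (\ref{dens}) is at most $\rho^*\le n/l$.
For $\rho=(n+l)/(2l)$ we have $d_l(\rho)\ge1/2$. So if $q\le1/2$ then
$\rho\le x$, and the denominator is at least $n/(4l)$. This proves $(i)$.

With $r=\min\{x,\rho^*\}$ we have $rw\le1$ and
$q=rw\,d_l(r)\le rw(1-r/n)^l+l/n$. Thus
$\varphi_l(q-l/n)\le rw\,\varphi_l((1-r/n)^l)\le nw/(l+1)$, which is $(ii)$.

For $(iii)$ we may assume $q(H')>0$. We use Lov\'asz's form \cite{Lo} of the
Kruskal--Katona theorem: for real $z\ge l$, the members of a family of
$\binom zl$ sets of size $l$ have at least $\binom z{l-1}$ subsets of size
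$l-1$ in total. Adding the vertex $m+1$ to such a subset of a non-edge in $[m]$
gives a non-edge. So $\binom zl$ non-edges in $[m]$ force at least
$\binom{z+1}{l}$ non-edges in $[m+1]$. It follows that $x(H')\ge x$. For
$\rho\le x$ the ratio $\binom{m-x+1}{l}/\binom{m-\rho+1}{l}$ is nondecreasing in
$m$, so $w(H')\le w$. Finally, Bernoulli's inequality gives
\[
q(H')\le\prod_{j=0}^{l-1}\Big(1-\frac{x-1}{n'-j}\Big)
\le\prod_{j=0}^{l-1}\Big(1-\frac{x-1}{n-j}\Big)^{(n-j)/(n'-j)}\le q^{n/n'},
\]
as claimed. \qed

\medskip
We first treat the case in which most of the hypergraphs are nearly complete.

\begin{lemma}\label{finish}
Let $0<\varepsilon\le1$, $\gamma=(\varepsilon/64)^{4/\varepsilon}$, and
$t\ge8/\varepsilon$. For $i\in[t]$ let $F_i$ be a shifted $k_i$-graph on $[n]$,
where $0\le k_i\le k$ and $\sum_i(k_i+1)+\varepsilon(k+1)t\le n\le2kt$. If
$\sum_iw(F_i)<1$, and $q(F_i)\le\gamma$ for all but at most $\gamma t$ indices
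$i$, then there is a rainbow matching.
\end{lemma}

\pf Let $F_i'$ be the restriction of $F_i$ to $[n']$, where
$n'=n-\lfloor\varepsilon(k+1)t/2\rfloor$. Then $1+\varepsilon/4\le n/n'\le2$.
Put $K_i=8/\varepsilon$ if $q(F_i)\le\gamma$, and $K_i=1$ otherwise. In the
first case Lemma~\ref{est} gives $w(F_i')\le8\gamma^{\varepsilon/4}w(F_i)$. So
$K_iw(F_i')\le w(F_i)$ in both cases. Since $\sum_i1/K_i\le\varepsilon t/4$,
Theorem~\ref{greedy}$(2)$ applies to $F_1',\ldots,F_t'$. \qed

\medskip
From now on $\varepsilon\in(0,1]$ is fixed, and we consider a sequence of
instances with
\begin{equation}\label{range}
t\to\infty,\qquad(1+\varepsilon)(k+1)t\le n<2kt.
\end{equation}
Here $k\ge2$ may vary arbitrarily with $t$. Asymptotic notation refers to this
sequence and is uniform in all indices.

\begin{lemma}\label{close}
Assume $(\ref{range})$. Let $F_1,\ldots,F_t$ be shifted $k$-graphs on $[n]$ with
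$\sum_iw(F_i)<1$, and let $0\le r\le(1-\varepsilon/4)n/(k+1)$ be an integer.
Suppose that, for all but $o(t)$ indices $i$, either $q(F_i)=o(1)$ or $F_i$
differs from $H_k(r,n)$ in $o(\binom nk)$ edges. Then, for large $t$, there is
a rainbow matching.
\end{lemma}

\pf Let $I$ be the set of indices of the second kind. Take $\gamma$ from
Lemma~\ref{finish}, and put $s=(r-\lceil\gamma t/4\rceil)_+$.

Fix $i\in I$. For large $t$, a uniform $k$-set avoids $[r]$ with probability
$(1-r/n)^k+o(1)\ge1/3$. So, for $0\le j\le s$, the restriction $F_i^j$ of $F_i$
to $[n]\setminus[j]$ has $q(F_i^j)=(1-\frac{r-j}{n-j})^k+o(1)$. By
Lemma~\ref{est}$(ii)$,
\begin{equation}\label{untouched}
w(F_i^j)\ge\frac{1-o(1)}{\max\{r-j,\gamma t/4\}}.
\end{equation}
Let $L_i^j$ be the link of $j$ in $F_i^{j-1}$. Then $q(L_i^j)$ is the proportion
of non-edges among the $k$-sets with smallest vertex $j$, and it is
nondecreasing in $j$ because $F_i$ is shifted. If $s>0$, then at least a
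$\gamma/24$ fraction of all $k$-sets have their smallest vertex in
$[r]\setminus[s]$, and almost all of these are edges of $F_i$. Hence, for
$1\le j\le s$, we have $q(L_i^j)=o(1)$, and $w(L_i^j)=o(1/t)$ by
Lemma~\ref{est}$(i)$.

We now assign the vertices $1,2,\ldots$ in turn, by the rule in the proof of
Theorem~\ref{greedy} with all $K_i=1$ ($0$-graphs take no further part). We
stop after $s$ steps, or earlier if every $F_i$ with $i\in I$ has received a
vertex. At step $j$ some $F_i$ with $i\in I$ has received nothing, so
\[
y\ge w(F_i^j)-w(L_i^j)\ge\frac{1-o(1)}{r-j}\ge\frac{k+1}{(n-j+1)-2k+1}=Y.
\]
Here we used $(r-j)/(n-j)\le r/n\le(1-\varepsilon/4)/(k+1)$. Thus (\ref{goal})
holds at every step, and the total weight stays below $1$.

Receiving the first vertex does not increase $q$, and deleting a vertex
multiplies $q$ by at most $1+O(1/t)$. There are at most $2t$ steps. So at the
end $q=o(1)$ for all hypergraphs of the first kind, and for all those indexed by
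$I$ that received a vertex. By (\ref{untouched}) with $j=s$, at most
$\gamma t/3$ hypergraphs indexed by $I$ received no vertex. The quantity
$n-\sum_i(k_i+1)$ is unchanged by assignments. Now apply Lemma~\ref{finish} and
Observation 1. \qed

\section{Fractional covers}

As in Alon et al.\ \cite{AFH}, fractional covers lead to sums of independent
random variables. The next lemma and its proof follow the cap-move method of
Han and Nie \cite{HN}, which refines Ling's solution \cite{LingS} of Samuels'
conjecture; see also \cite{MS}. We claim no novelty for it, and give a proof in
order to have the exact form that we need.

\begin{lemma}\label{cap}
Let $X_1,\ldots,X_k$ be independent nonnegative random variables with finite
supports and means at most $\mu$, and let $S$ be their sum. Suppose
$p=\PP(S<T)>0$, and put $a=\EE[S\mid S<T]$ and $\sigma=T-a$. Then there are
$\alpha_1,\ldots,\alpha_k\in[0,\mu/\sigma]$ with
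$\sum_j\alpha_j=(\EE S-a)/\sigma$ and $p\ge\prod_j(1-\alpha_j)_+$.
\end{lemma}

\pf A \emph{cap} $(j,c)$ replaces $X_j$ by $\min\{X_j,c\}$, where $c$ is a
non-maximal point of the support of $X_j$. Let $S_{j,c}$ be the resulting sum.
For every function $\psi$,
\[
-\mathrm{Cov}(S,\psi(S))=\sum_{(j,c)}
\big(\EE[X_j\mid X_j>c]-\EE[X_j\mid X_j\ge c]\big)
\big(\EE\psi(S_{j,c})-\EE\psi(S)\big).
\]
For $k=1$ and $\psi=\mathbf 1_{(c',\infty)}$ this is a telescoping sum. The
general case follows by linearity and by conditioning on all variables but one.
Take $\psi(z)=(a-z)\mathbf 1_{z<T}$. Then $\EE\psi(S)=0$, and the left side is
$\EE\psi(S)^2\ge0$. The first factor of each term on the right is positive. So,
unless all $X_j$ are constant, some cap has $\EE\psi(S_{j,c})\ge0$.

Apply this cap, mark the new quantities by primes, and put
$\Delta=\EE S-\EE S'$. Then $p'\ge p$, and the choice of the cap says that
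$\sigma'\ge\sigma$. Also
\[
p'\sigma'-p\sigma=\EE(T-S')_+-\EE(T-S)_+\le\Delta\,\PP(S-X_j+c<T)\le\Delta p'.
\]
Hence $p\ge p'(1-\xi/\sigma)$, where $\xi=\Delta-(\sigma'-\sigma)\le\Delta$.
Moreover $\xi\ge0$, because $p\le p'$.

Repeat until the sum is a constant $S_0$. Then the probability is $1$ and the
last value of $\sigma$ is $T-S_0$, so the numbers $\xi$ add up to $\EE S-a$.
As $\sigma$ never decreases, $p\ge\prod(1-\xi/\sigma)_+$ for the original $p$
and $\sigma$. Let $\alpha_j$ be the sum of $\xi/\sigma$ over the caps applied to
$X_j$. Then $\alpha_j\le\mu/\sigma$, and these caps contribute at least
$(1-\alpha_j)_+$ to the product. \qed

\begin{lemma}\label{quant}
In Lemma~\ref{cap}, let all the means equal $1/(k+1)$. There is $a_*\in[0,1)$,
depending only on the distribution of $S$, such that for every $T\ge0$, with
$p=\PP(S<T)$,
\begin{itemize}
\item[$(i)$] $T\le a_*+(1-a_*)\varphi_k(p)$;
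\item[$(ii)$] if $T>1$ then $\varphi_k(p)-T\ge(T-1)\,\EE[S\mid S<T]$.
\end{itemize}
\end{lemma}

\pf Let $a_*$ be the average of the quantile function of $S$ over $[0,c_k]$.
Then $a_*\le\EE S<1$. If $p=0$ then $T\le a_*$, so assume $p>0$. In the notation
of Lemma~\ref{cap}, put $\lambda=(1-a)/\sigma$ and $\alpha=\max_j\alpha_j$.
Then $\lambda\ge\sum_j\alpha_j+\alpha$. We claim that
\begin{equation}\label{two}
p\ge c_k(2-\lambda),\qquad\text{and}\qquad
p\ge\Big(1-\frac{\lambda}{k+1}\Big)^k\ \text{ if }\lambda\le1.
\end{equation}
We may assume $\lambda<2$ and $\alpha>0$; then $\alpha<1$. Let
$h=\sum_j\alpha_j/\alpha\in[1,k]$. By concavity of the logarithm,
$p\ge(1-\alpha)^h\ge(1-\frac{\lambda}{h+1})^h$. The last expression equals
$c_h(1+\frac{1-\lambda}{h})^h$, which is at least
$c_h(2-\lambda)\ge c_k(2-\lambda)$. If $\lambda\le1$, its logarithmic derivative
in $h$ is at most $\log(1-z)+z\le0$, where $z=\lambda/(h+1)$. This proves
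(\ref{two}).

If $T>1$ then $\lambda<1$, so $p>c_k$ and
$\varphi_k(p)\ge1/\lambda=(T-a)/(1-a)$. This gives $(ii)$, and also $(i)$
because $a\ge a_*$. If $T\le1$ and $p\ge c_k$ then $(i)$ is trivial.

Finally let $T\le1$ and $\theta=p/c_k<1$. Then
$a_*\ge\theta a+(1-\theta)T=T-\theta\sigma$, and (\ref{two}) gives
$(1-\theta)\sigma\le1-T$. Hence
$(1-\theta)(1-a_*)\le(1-\theta)(1-T+\theta\sigma)\le1-T$, which is $(i)$. \qed

\medskip
We now describe the fractional covers that can arise from a counterexample.

\begin{lemma}\label{cover}
Let $t\to\infty$ and $(1+\varepsilon-o(1))t\le N\le2t$. Let $U$ be a set of size
$(k+1)N$, and let $u:U\to[0,\infty)$ have sum $N$. Let $S$ be the sum of $u$
over a sample of $k$ independent uniform elements of $U$. For
$i\in J\subseteq[t]$, let $T_i\ge0$ and $p_i=\PP(S<T_i)\le q_i<1$. Suppose that
\[
\sum_{i\in J}T_i\ge(1-o(1))N\qquad\text{and}\qquad
\sum_{i\in J}\varphi_k(q_i)\le(1+o(1))N.
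\]
Then $R=\{v:u(v)\ge1/4\}$ has size at most $(1-\varepsilon/4)N$ for large $t$.
Moreover, all but $o(t)$ indices $i\in J$ satisfy $q_i=p_i+o(1)$ and one of the
following: $p_i=o(1)$; or the event $S\ge T_i$ agrees, up to probability $o(1)$,
with the event that the sample meets $R$.
\end{lemma}

\pf Summing Lemma~\ref{quant}$(i)$ over $J$ gives
$(1-o(1))N\le a_*t+(1-a_*)(1+o(1))N$, so $a_*=o(1)$. Thus
$T_i-o(1)\le\varphi_k(p_i)\le\varphi_k(q_i)$, and the hypotheses yield
\begin{equation}\label{tight}
\sum_{i\in J}|\varphi_k(p_i)-T_i|=o(t),\qquad\sum_{i\in J}(q_i-p_i)=o(t).
\end{equation}
The numbers $T_i\ge1+\varepsilon/2$ have sum at least $\varepsilon t/3$, and
each of them satisfies $T_i-1\ge\varepsilon T_i/3$. By
Lemma~\ref{quant}$(ii)$ and (\ref{tight}), one of them, say $T$, has
\begin{equation}\label{zero}
\EE[S\mid S<T]=o(1).
\end{equation}
Let $p=\PP(S<T)$. Then $\varphi_k(p)\ge1+\varepsilon/2$, so $p>c_k$ and
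$\lambda_k(p)\le1-\varepsilon/3$. By (\ref{zero}), $\PP(1/4\le S<T)=o(1)$.

Reveal the sample one element at a time. Suppose that the partial sum first
reaches $1/4$ at an element outside $R$. With conditional probability at least
$\PP(S<1/4)\ge1/3$, the later elements add less than $1/4$, and then
$1/4\le S<3/4$. So the supposed event has probability $o(1)$. Hence $S\ge T$
agrees, up to probability $o(1)$, with the event that the sample meets $R$. In
particular $(1-|R|/|U|)^k=p+o(1)$, and $|R|/N=\lambda_k(p)+o(1)$.

By (\ref{tight}), all but $o(t)$ indices have $\varphi_k(p_i)=T_i+o(1)$ and
$q_i=p_i+o(1)$. Consider such an index. If $T_i\le T$ then $T_i(p-p_i)=o(1)$ by
(\ref{zero}), so $p_i=o(1)$ or $p_i=p-o(1)$. If $T_i>T$ then
$p_i-p\le\EE[S\mid S<T_i]=o(1)$ by Lemma~\ref{quant}$(ii)$. The events
$S\ge T_i$ and $S\ge T$ are nested, so the lemma follows. \qed

\section{Random rounding}

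We use two standard facts on shifting (see \cite{Fr87,HLS}). First, $k$-graphs
on $[n]$ with no rainbow matching can be replaced by shifted $k$-graphs of the
same sizes with no rainbow matching. Second, shifted $k$-graphs
$F_1,\ldots,F_t$ have a rainbow matching if there are edges $E_i\in F_i$ with
\begin{equation}\label{prefix}
\sum_{i=1}^t|E_i\cap[j]|\le j\qquad\text{for all }j\in[n].
\end{equation}
(Sort the $kt$ vertices of these edges, with multiplicity, and replace the $j$th
one by $j$.) As in \cite{IKK,Ling}, we try to satisfy (\ref{prefix}) with
independent random edges, and we use duality if this fails. Very sparse
hypergraphs do not fit that approach, and we handle them with
Theorem~\ref{greedy}. Put
\[
\tau=t^{-0.01},\qquad X=\tau^{10}t=t^{0.9},\qquad\zeta=20\tau^4.
\]

\begin{lemma}\label{sparse}
Assume $(\ref{range})$. Let $F_1,\ldots,F_h$ be $k$-graphs on $[n]$, each of
weight more than $1/X$, with total weight at most $1-\tau$. For large $t$, they
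have a rainbow matching that covers at most $h+\zeta j$ vertices of $[j]$ for
every $j$.
\end{lemma}

\pf We have $h\le X$ and $x_i:=x(F_i)=1/w(F_i)<X$. Also $x_i-1\ge\tau x_i$.
Since $d_k'=-(1+o(1))k/n$ on $[1,X]$, the density $\mu_i=1-q(F_i)$ satisfies
$\mu_i=(1+o(1))(x_i-1)k/n\ge\tau x_i/(3t)$. So $\sum_i1/\mu_i\le3t/\tau$.

Let $M_i=10(\tau\mu_i)^{-1/2}$, and delete from $F_i$ every edge $E$ with
$|E\cap[j]|>1+M_ijk/n$ for some $j$. For some $s\ge2$, such an edge has at least
$s$ vertices below $sn/(M_ik)$. Hence the deleted edges have density at most
$\sum_{s\ge2}(e/M_i)^s\le\tau\mu_i/2$. So $x_i$ drops by less than $\tau x_i$,
and the total weight remains below $1$. As $n\ge2kh$,
Theorem~\ref{greedy}$(1)$ gives a rainbow matching of surviving edges. By the
Cauchy--Schwarz inequality,
$\sum_iM_ik/n\le10t^{-1}\tau^{-1/2}(3tX/\tau)^{1/2}\le\zeta$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
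Part $(a)$ was proved in Section 3. If $(b)$ fails for some
$\varepsilon\in(0,1]$, then there is a sequence of shifted counterexamples
satisfying (\ref{range}). Call $F_i$ \emph{sparse} if $w(F_i)>1/X$. Let $h$ be
the number of sparse hypergraphs and $W$ their total weight, so $h\le WX$. Let
$J$ index the other hypergraphs.

If $W>1-\tau$ then $\sum_{i\in J}q(F_i)\le2\tau t$ by Lemma~\ref{est}$(i)$, and
Lemma~\ref{finish} gives a rainbow matching. So assume $W\le1-\tau$, and choose
edges of the sparse hypergraphs by Lemma~\ref{sparse}.

Let $b=h+\lfloor\tau^2X\rfloor$, $U=[n]\setminus[b]$, $n'=|U|$, and
$N=n'/(k+1)$. Write $U_j=\{b+1,\ldots,b+j\}$. For $i\in J$ let $F_i'$ be the
restriction of $F_i$ to $U$. Since $b-h-\zeta b\ge\tau^2X/2$, condition
(\ref{prefix}) would hold if we found $E_i\in F_i'$ with
\begin{equation}\label{prefix2}
\sum_{i\in J}|E_i\cap U_j|\le(1-\zeta)j+\tau^2X/2\qquad\text{for all }j\in[n'].
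\end{equation}

By Lemma~\ref{step}$(i)$ with $y=B$, deleting a vertex turns a weight $P$ into
at most $P/(1-\max\{P,\pi\})$. Here $\pi\le1/X$ throughout, so induction on the
number of deleted vertices gives $w(F_i')\le w(F_i)X/(X-b)$. As
$X-b\ge(1-W-\tau^2)X$, we obtain
\[
\sum_{i\in J}w(F_i')\le\frac1{1-\tau}\qquad\text{and}\qquad
w(F_i')\le\frac2{\tau X}.
\]
The second bound gives $1-q(F_i')\ge\tau^{11}/5$. Put $q_i=q(F_i')+t^{-1/2}$.
Since $t^{-1/2}=o(\tau^{11})$, the bounds on $\lambda_k$ in Section 4 and
Lemma~\ref{est}$(ii)$ give $\varphi_k(q_i)\le(1+o(1))N\,w(F_i')+o(1)$. Hence
\begin{equation}\label{phisum}
\sum_{i\in J}\varphi_k(q_i)\le(1+o(1))N.
\end{equation}

Let $D=\min\{n',\lceil t^{1.1}\rceil\}$. Let $F_i''$ consist of the edges $E$ of
$F_i'$ with $|E\cap U_j|\le(1+\varepsilon/2)kj/n'$ whenever $D\le j\le n'$. By
the Chernoff bound for the hypergeometric distribution
\cite[Theorem 2.10]{JLR}, the deleted edges have density at most
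$\sum_{j\ge t^{1.1}}e^{-\Omega(j/t)}=o(1/t)$. Since $n'\ge(1+\varepsilon)kt$,
every choice of $E_i\in F_i''$ satisfies (\ref{prefix2}) for $j\ge D$. Moreover
$|E_i\cap U_D|\le2t^{0.1}$.

\smallskip
\textbf{Case 1.} There are random edges $E_i\in F_i''$ with
$\sum_{i\in J}\EE|E_i\cap U_j|\le(1-\zeta)j$ for all $j\in[D]$.

Choose them independently. By Hoeffding's inequality, (\ref{prefix2}) fails for
a given $j\le D$ with probability at most $\exp(-t^{0.56}/8)$. So some outcome
satisfies (\ref{prefix2}), and there is a rainbow matching, a contradiction.

\smallskip
\textbf{Case 2.} There are no such random edges.

By linear programming duality, some nonzero nonnegative combination $u$ of the
indicator functions of $U_1,\ldots,U_D$ satisfies
\[
\sum_{i\in J}T_i\ge(1-\zeta)\sum_{v\in U}u(v),\qquad\text{where }\
T_i=\min_{E\in F_i''}\sum_{v\in E}u(v).
\]
Scale $u$ to have sum $N$, and define $S$, $p_i$, and $R$ as in
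Lemma~\ref{cover}. Since $u$ is nonincreasing, $R=U_r$ for some $r\ge0$.

Turn the sample into a uniform $k$-subset of $U$ one element at a time,
replacing an element that is already present by a uniform new one. This changes
the sampled elements in $U_D$ with probability $O(k^2D/n^2)=O(t^{-0.9})$. As $u$
vanishes outside $U_D$, we get $p_i\le q(F_i'')+O(t^{-0.9})\le q_i$. In view of
(\ref{phisum}), Lemma~\ref{cover} applies, and it gives
$r\le(1-\varepsilon/4)n/(k+1)$.

Since $b=o(t)$, the hypergraphs $F_i$ and $F_i''$ differ in $o(\binom nk)$
edges. Consider an index $i\in J$ that is not exceptional in
Lemma~\ref{cover}. If $p_i=o(1)$ then $q(F_i)=o(1)$. Otherwise all but
$o(\binom nk)$ edges of $F_i''$ meet $U_r$, and the density $1-p_i+o(1)$ of
$F_i''$ is within $o(1)$ of the proportion of $k$-sets meeting $U_r$. So $F_i$
differs from $H_k(r,n)$ in $o(\binom nk)$ edges. There are only $h=o(t)$ sparse
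hypergraphs. Thus Lemma~\ref{close} gives a rainbow matching for the original
$F_1,\ldots,F_t$, a contradiction. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{sum}.}
Increasing $t_0$ if necessary, we have $t\le\rho^*$ by (\ref{rho}). Assume
$\bar e(F_1)\le\cdots\le\bar e(F_m)$, and let $x=x(F_t)$. By
Theorem~\ref{main}, $\sum_{i\le t}w(F_i)\ge1$. So $w(F_t)\ge1/t$, which gives
$x\le t$ and $w(F_t)=1/x$. As $w/\bar e$ is nondecreasing in $\bar e$, it
follows that $\sum_{i\le t}\bar e(F_i)\ge x\,\bar e(F_t)$. Therefore
\[
\sum_{i=1}^m\bar e(F_i)\ge(m-t+x)\binom{n-x+1}{k}.
\]
The right side is log-concave in $x\in[1,t]$, so it is smallest at $x=1$ or
$x=t$. This is the stated bound. Its two terms are attained by $t-1$ complete
and $m-t+1$ empty $k$-graphs, and by $m$ copies of $H_k(t-1,n)$. \qed

\begin{thebibliography}{99}

\bibitem{AH} R. Aharoni and D. Howard, A rainbow $r$-partite version of the
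Erd\H{o}s--Ko--Rado theorem, \emph{Combin. Probab. Comput.}, \textbf{26} (2017),
321--337.

\bibitem{AFH} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski, and
B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of
Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A}, \textbf{119} (2012),
1200--1215.

\bibitem{CLSW} C. Chi, H. Lu, S. Sun, and Y. Wang, Rainbow matchings and the
rainbow Hilton--Milner theorem for uniform hypergraphs, arXiv:2612.42160.

\bibitem{CSW} C. Chi, S. Sun, and Y. Wang, A proof of the Erd\H{o}s matching
conjecture for large matchings via sharp tail probability for sums of i.i.d.\
nonnegative random variables, arXiv:2610.16203.

\bibitem{Er} P. Erd\H{o}s, A problem on independent $r$-tuples, \emph{Ann. Univ.
Sci. Budapest. E\"otv\"os Sect. Math.}, \textbf{8} (1965), 93--95.

\bibitem{Fr87} P. Frankl, The shifting technique in extremal set theory, in
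\emph{Surveys in Combinatorics 1987}, Cambridge Univ. Press, 81--110.

\bibitem{Fr13} P. Frankl, Improved bounds for Erd\H{o}s' matching conjecture,
\emph{J. Combin. Theory Ser. A}, \textbf{120} (2013), 1068--1072.

\bibitem{Fr19} P. Frankl, Extremal set theory for the binomial norm,
arXiv:1904.10292.

\bibitem{FK} P. Frankl and A. Kupavskii, Simple juntas for shifted families,
\emph{Discrete Analysis}, 2020:14.

\bibitem{FW} P. Frankl and J. Wang, On the sum of sizes of overlapping families,
arXiv:2105.00481.

\bibitem{HN} Y. Han and Z. Nie, A sharp refinement of Samuels' inequality via
cap moves, arXiv:2608.22816.

\bibitem{HLS} H. Huang, P. Loh, and B. Sudakov, The size of a hypergraph and its
matching number, \emph{Combin. Probab. Comput.}, \textbf{21} (2012), 442--450.

\bibitem{IKK} E. Iarovikova, M. Koshelev, A. Kupavskii, F. Noskov, Y. Shubin,
G. Sokolov, N. Terekhov, and A. Tian, The Erd\H{o}s matching conjecture for
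large $n$, arXiv:2612.23446.

\bibitem{JLR} S. Janson, T. {\L}uczak, and A. Ruci\'nski, \emph{Random Graphs},
Wiley, 2000.

\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long, and D. Minzer, Global
hypercontractivity and its applications, arXiv:2103.04604.

\bibitem{KK} S. Kiselev and A. Kupavskii, Rainbow matchings in $k$-partite
hypergraphs, \emph{Bull. London Math. Soc.}, \textbf{53} (2021), 360--369.

\bibitem{Ku} A. Kupavskii, Rainbow version of the Erd\H{o}s matching conjecture
via concentration, arXiv:2104.08083.

\bibitem{LLPSU} A. Lazarus, D. Loeb, J. Propp, W. Stromquist, and D. Ullman,
Combinatorial games under auction play, \emph{Games Econom. Behav.},
\textbf{27} (1999), 229--264.

\bibitem{LingS} Z. Ling, On Samuels' conjecture, arXiv:2608.18392.

\bibitem{Ling} Z. Ling, On the Erd\H{o}s matching conjecture and its rainbow
version, arXiv:2612.27190.

\bibitem{Lo} L. Lov\'asz, \emph{Combinatorial Problems and Exercises},
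North-Holland, 1979, Problem 13.31.

\bibitem{LWY} H. Lu, Y. Wang, and X. Yu, A better bound on the size of rainbow
matchings, \emph{J. Combin. Theory Ser. A}, \textbf{195} (2023), 105700.

\bibitem{MS} A. Milojevi\'c and B. Sudakov, Perfect matchings in hypergraphs and
Feige's inequality, arXiv:2610.10380.

\end{thebibliography}
\end{document}
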